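\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Critical rates for local stability]{Critical rates for the local stability of differential equations driven by H\"older--continuous paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{differential equations, H\"older--continuous driving signal, rough paths, iterated integrals, stability}

\begin{document}

\begin{abstract}
We determine how fast a H\"older--continuous driving path may grow and oscillate before it can destabilize an equilibrium at which the noise coefficient vanishes to order $k\ge2$. If the noise coefficient is smooth and the H\"older norm of the path grows at most exponentially, the critical contraction rate of the drift is exactly $\chi/(k-1)$, where $\chi$ is the exponential growth rate of the iterated integrals of the path. The growth restriction is unnecessary for scalar noise and optimal otherwise. For finite smoothness we obtain the optimal bound in terms of $\chi$ and the growth rate of the H\"older norm. All H\"older exponents in $(0,1]$ are covered. We also give sharp conditions on the path when the noise coefficient has a linear part.
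\end{abstract}

\maketitle

\section{Introduction}

We study the local stability of the trivial solution of the $\RR^d$--valued equation
\begin{equation}\label{eq}
du(t)=F(u(t))\,dt+G(u(t))\,d\omega(t),\qquad t\ge0,
\end{equation}
where $F(0)=0$, $G(0)=0$, and the driver $\omega:[0,\infty)\to\RR^m$ is locally H\"older--continuous with exponent $\beta\in(0,1]$. For $\beta>1/2$ the integral is that of Young \cite{You}. For $\beta\le1/2$ the driver is a rough path, see \cite{FV} and \cite{Ly}.

Our starting point is the main theorem of Garrido-Atienza, Neuenkirch and Schmalfu{\ss} \cite{GNS}. It gives local exponential stability if $\beta>1/2$, $F\in C^1$, $G\in C^2$, $DG(0)=0$, the spectrum of $A=DF(0)$ lies in the open left half plane, and $\omega$ is tempered. The last condition means that the H\"older seminorm $V_n$ of $\omega$ on $[n,n+1]$ grows subexponentially. This theorem was extended to $\beta>1/3$ in \cite{GS}, assuming also $D^2G(0)=0$, and to rough evolution equations in \cite{Hes}. Small noise with $DG(0)\ne0$ is treated in \cite{Duc}, \cite{DGNS}, \cite{DHC19} and \cite{DHC24}. For drivers with stationary increments and $\beta>1/4$, Ghani Varzaneh and Riedel \cite{GVR} deduce stability from the negativity of the top Lyapunov exponent.

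These are sufficient conditions, and as far as we know they all concern drivers with tempered H\"older or variation norms. Here we ask for which drivers the conclusion of \cite{GNS} is true. For additive perturbations of ordinary differential equations, a question of this kind goes back to Strauss and Yorke \cite{SY}. For multiplicative noise the answer involves the iterated integrals
\[
\omega^w_{s,t}=\int_{s<t_1<\dots<t_j<t}d\omega^{i_1}(t_1)\cdots d\omega^{i_j}(t_j),\qquad \omega^\emptyset_{s,t}=1,
\]
indexed by words $w=i_1\cdots i_j$ of length $|w|=j$. Their importance for rapidly oscillating inputs is known from \cite{SL} and \cite{Ly}. We put $\|\omega_{s,t}\|_N=\max_{1\le|w|\le N}|\omega^w_{s,t}|^{1/|w|}$ and
\[
\chi=\sup_{N\ge1}\limsup_{t\to\infty}\frac{\log^+\|\omega_{0,t}\|_N}{t},\qquad
\kappa=\limsup_{n\to\infty}\frac{\log^+V_n}{n}.
\]

Let the \emph{critical rate} $\lambda_{k,r}(\omega)$ be the least $\lambda\ge0$ such that ${\rm Re}\,\sigma(A)<-\lambda$ implies local exponential stability, in every dimension $d$ and for every $G\in C^r$ vanishing to order $k$ at zero. In this language the theorem of \cite{GNS} corresponds to the implication $\kappa=0\Rightarrow\lambda_{2,2}=0$ for $\beta>1/2$. Our main result, Theorem \ref{main}, states that for $2\le k\le r$, $r+1>1/\beta$ and $\kappa<\infty$,
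\begin{equation}\label{bounds}
\frac{\chi}{k-1}\le\lambda_{k,r}(\omega)\le\max\Big\{\frac{\chi}{k-1},\ \frac{(r+1)\chi+(\kappa-\chi)/\beta}{kr-1}\Big\}.
\end{equation}
In particular $\lambda_{k,\infty}(\omega)=\chi/(k-1)$ for each such driver. So for smooth $G$ and $\kappa<\infty$, the conclusion of \cite{GNS} holds \emph{if and only if} all iterated integrals of $\omega$ grow subexponentially. For scalar noise the same formula holds for every $r$ and without any condition on $\kappa$.

One might hope that $\lambda_{k,r}=\chi/(k-1)$ always. Theorem \ref{opt} disproves this, already for $m=2$. Both bounds in \eqref{bounds} are attained for all possible values of $\chi$ and $\kappa$, and the condition $\kappa<\infty$ cannot be replaced by any superexponential bound on $V_n$. When $m\ge2$ and the two bounds differ, or when $m\ge 2$ and $\chi<\kappa=\infty$, we give no formula for the critical rate of an individual driver. Our examples show that there is none in terms of $\chi$ and $\kappa$.

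As in \cite{GNS}, we work on unit time intervals and on balls of shrinking radius. On each interval we use an Euler expansion of much higher order than the regularity of $\omega$ requires. The Taylor polynomial of $G$ and its remainder are expanded to different orders, which produces the two terms in \eqref{bounds}. The bisection argument for Euler remainders is due to Davie \cite{Dav}, and its combination with geodesic approximations is due to Friz and Victoir \cite{FV}.

The paper is arranged as follows. Section \ref{s2} contains the example behind the lower bound. Section \ref{s3} collects facts about drivers, and Section \ref{s4} gives the a priori estimate for solutions. The main theorem is proved in Section \ref{s5} and its optimality in Section \ref{s6}. In Section \ref{s7} we drop the assumption $DG(0)=0$.

\section{Instability for polynomial noise}\label{s2}

Let $k\ge2$, $N\ge1$, $\lambda>0$ and $c_j=1+(k-1)j$. We take one unknown $u_w$ for each word with $0\le|w|\le N$ and consider
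\begin{equation}\label{sig}
du_\emptyset=-\lambda u_\emptyset\,dt,\qquad
du_{wi}=-\lambda c_{|w|+1}u_{wi}\,dt+u_\emptyset^{k-1}u_w\,d\omega^i .
\end{equation}
The drift is linear with eigenvalues at most $-\lambda$, and the noise coefficient is a homogeneous polynomial of degree $k$. For $\beta>1/2$ the product rule shows that
\begin{equation}\label{sigsol}
u_w(t)=(\eps e^{-\lambda t})^{c_{|w|}}\,\omega^w_{0,t}
\end{equation}
is a solution starting at $(\eps,0,\dots,0)$. The same holds for all $\beta$, see Remark \ref{rem}.

\begin{lemma}\label{lower}
If $(k-1)\lambda<\chi$, there is an $N$ such that \eqref{sigsol} is unbounded for every $\eps>0$.
\end{lemma}

\begin{proof}
There are a nonempty word $w_0$, a number $\gamma>(k-1)\lambda$ and times $t_n\to\infty$ with $|\omega^{w_0}_{0,t_n}|\ge e^{\gamma|w_0|t_n}$. By the shuffle identity, the $j$th power of $\omega^{w_0}_{0,t}$ is a fixed linear combination of iterated integrals of length $N=j|w_0|$. Hence, for some $c>0$ independent of $n$,
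\[
\max_{|w|=N}|u_w(t_n)|\ge c\,\eps^{c_N}\exp\big((N(\gamma-(k-1)\lambda)-\lambda)t_n\big).
\]
The exponent is positive if $j$ is large.
\end{proof}

\section{Preliminaries}\label{s3}

Put $N_\beta=\lfloor1/\beta\rfloor$, so that $(N_\beta+1)\beta>1$. A \emph{driver} is a weakly geometric $\beta$--H\"older rough path on every compact subinterval of $[0,\infty)$. For $\beta>1/2$ this is just a locally $\beta$--H\"older path. In general the $\omega^w$ with $|w|\le N_\beta$ are part of the data, and the others are given by Lyons' extension theorem. We set
\[
V_n=\sup_{n\le s<t\le n+1}\frac{\|\omega_{s,t}\|_{N_\beta}}{(t-s)^\beta}.
\]
We use the following facts from Chapters 7 and 9 of \cite{FV}. The constants $C_N$ depend only on $N$, $m$ and $\beta$.
\begin{itemize}
\item[(P1)] Chen's relation $\omega^w_{s,t}=\sum_{w=w'w''}\omega^{w'}_{s,\tau}\omega^{w''}_{\tau,t}$ holds for $s\le\tau\le t$. The product $\omega^{w'}_{s,t}\omega^{w''}_{s,t}$ is the sum of $\omega^w_{s,t}$ over the shuffles $w$ of $w'$ and $w''$.
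\item[(P2)] For all $N$ and $s<t$ there is a Lipschitz path of length at most $C_N\|\omega_{s,t}\|_N$ whose iterated integrals with $|w|\le N$ equal $\omega^w_{s,t}$.
\item[(P3)] $\|\omega_{s,t}\|_N\le C_NV_n(t-s)^\beta$ for $n\le s<t\le n+1$. Likewise $\|\omega_{s,t}\|_N=O((t-s)^\beta)$ on every compact interval.
\end{itemize}
For $c>0$, the driver $c\omega$ has iterated integrals $c^{|w|}\omega^w$. If $m=1$, then (P1) gives $\|\omega_{s,t}\|_N=|\omega(t)-\omega(s)|$, so that $\chi=\limsup t^{-1}\log^+|\omega(t)|$.

\begin{lemma}\label{interp}
We have $\chi\le\kappa$. If $\kappa<\infty$ and $\chi'>\chi$, then for each $N$ there is a $C$ such that
\[
\|\omega_{s,t}\|_N\le Ce^{(\chi'+a(\kappa-\chi)/\beta)n}(t-s)^a,\qquad n\le s<t\le n+1,\quad 0\le a\le\beta .
\]
\end{lemma}

\begin{proof}
For $t\le n+1$, Chen's relation at the integer times and (P3) give $\|\omega_{0,t}\|_N\le C_N(V_0+\dots+V_n)$. Thus $\chi\le\kappa$. Solving Chen's relation for $\omega^w_{s,t}$, by induction on $|w|$, we get
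\[
\|\omega_{s,t}\|_N\le C(\|\omega_{0,s}\|_N+\|\omega_{0,t}\|_N)\le Ce^{\chi'n}.
\]
This is the case $a=0$. The case $a=\beta$ follows from (P3), and the other cases follow by taking weighted geometric means.
\end{proof}

\section{Differential equations driven by paths with arbitrary H\"older exponent}\label{s4}

Let $k\ge1$ be an integer, and let $r\ge\max\{k,N_\beta\}$ be an integer or $\infty$. The maps $F$ and $G=(G_1,\dots,G_m)$ are defined on an open neighborhood $U$ of $0\in\RR^d$. Our assumptions are:
\begin{itemize}
\item[(A1)] $F$ is continuous, and differentiable at zero with $A=DF(0)$,
\item[(A2)] $G$ is of class $C^r$,
\item[(A3)] $F(0)=0$ and $G(0)=0$,
\item[(A4)] $D^jG(0)=0$ for $1\le j<k$.
\end{itemize}

For longer words define $G_w$ recursively by $G_{iw}=DG_w\,G_i$. Following \cite{Dav}, a continuous path $u$ in $U$ is a \emph{solution} of \eqref{eq} if
\begin{equation}\label{sol}
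u(t)-u(s)=\int_s^tF(u(\tau))\,d\tau+\sum_{1\le|w|\le N_\beta}G_w(u(s))\,\omega^w_{s,t}+o(t-s)
\end{equation}
as $t-s\downarrow0$, uniformly on compact intervals. For $\beta>1/2$ these are the usual Young solutions. If $F\in C^1$, solutions exist and can be continued while they stay in a compact subset of $U$, see Chapter 12 of \cite{FV}. Our estimates apply to every solution, so uniqueness plays no role.

\begin{remark}\label{rem}
For \eqref{sig}, the component of $G_{w''}(u)$ with index $w'w''$ is $u_\emptyset^{(k-1)|w''|}u_{w'}$, and the other components vanish. Expanding $\omega^w_{0,t}$ by Chen's relation at time $s$ shows that \eqref{sigsol} satisfies \eqref{sol}. The terms with $|w''|>N_\beta$ are $o(t-s)$ by (P3).
\end{remark}

For the rest of this section fix integers $N\ge r\ge N_\beta$, numbers $C_0\ge1$, $\theta>1$, $\eta\in(0,1]$, and a coefficient $g=P+R$ on $\RR^d$ with
\begin{equation}\label{split}
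\|P\|_{C_b^N}\le C_0,\qquad\|R\|_{C_b^r}\le C_0\eta .
\end{equation}
Constants $C$ depend only on $d,m,\beta,N,\theta,C_0$. Put $g^*_w=g_w$ for $|w|\le r$ and $g_w^*=P_w$ for $r<|w|\le N$. For a driver $x$ let
\[
\cE_{s,t}(z)=\sum_{1\le|w|\le N}g^*_w(z)\,x^w_{s,t}.
\]
All $g_w^*$ are bounded in $C^1_b$, and therefore
\begin{equation}\label{lip}
\|\cE_{s,t}\|_{C^1_b}\le C\|x_{s,t}\|_N\qquad\text{if }\|x_{s,t}\|_N\le1 .
\end{equation}

\begin{lemma}\label{defect}
If $s<\tau<t$ and $\|x_{s,\tau}\|_N,\|x_{\tau,t}\|_N\le\ell\le1$, then for all $z_0\in\RR^d$
\[
|\cE_{s,\tau}(z_0)+\cE_{\tau,t}(z_0+\cE_{s,\tau}(z_0))-\cE_{s,t}(z_0)|\le C(\eta\ell^{r+1}+\ell^{N+1}).
\]
\end{lemma}

\begin{proof}
Let $y$ be a Lipschitz path on $[0,1]$ of length at most $C\ell$, and let $dz=g(z)\,dy$. For $1\le|w|<N$ write
\[
g^*_w(z(\xi))=g^*_w(z(0))+\sum_i\int_0^\xi g^*_{iw}(z)\,dy^i+e_w(\xi).
\]
For $|w|<r$ the chain rule gives $e_w=0$. For $r\le|w|<N$ we have $|e_w|\le C\eta\ell$, because $g_w^*-P_w$ has Lipschitz constant at most $C\eta$ and $|DP_w\,g_i-P_{iw}|\le C\eta$. For $|w|=N$ we only use $|g^*_w(z(\xi))-g^*_w(z(0))|\le C\ell$.

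Insert these formulas repeatedly into $z(1)-z(0)=\sum_i\int_0^1g_i(z)\,dy^i$. The error attached to $w$ is integrated $|w|$ times, so
\begin{equation}\label{euler}
\Big|z(1)-z(0)-\sum_{1\le|w|\le N}g_w^*(z(0))\,y^w_{0,1}\Big|\le C(\eta\ell^{r+1}+\ell^{N+1}).
\end{equation}
By (P2), choose paths that represent $x_{s,\tau}$ and $x_{\tau,t}$ up to order $N$. Their concatenation represents $x_{s,t}$ by Chen's relation. Solve $dz=g(z)\,dy$ from $z_0$ along the concatenation, and apply \eqref{euler} to each piece and to the whole path. Together with \eqref{lip}, the three estimates give the claim.
\end{proof}

\begin{lemma}\label{apriori}
Let $I$ be a compact interval of length at most $T\le1$, and let $b:I\to\RR^d$ be continuous with $T|b|\le C_0$. Let $v$ solve $dv=b\,dt+g(v)\,dx$ on $I$ in the sense of \eqref{sol}. Let $\delta\in(0,1]$, and assume one of the following conditions for all $s<t$ in $I$:
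\begin{itemize}
\item[(a)] $\|x_{s,t}\|_N^{N+1}+\eta\|x_{s,t}\|_N^{r+1}\le\delta((t-s)/T)^\theta$,
\item[(b)] $m=1$ and $|x(t)-x(s)|\le\delta$.
\end{itemize}
Then $|v(t)-v(s)-\int_s^tb|\le C\delta^{1/(N+1)}$ for all $s<t$ in $I$.
\end{lemma}

\begin{proof}
Put $\Gamma_{s,t}=v(t)-v(s)-\int_s^tb-\cE_{s,t}(v(s))$. Since $r\ge N_\beta$, \eqref{sol} and (P3) give $\Gamma_{s,t}=o(t-s)$ uniformly on $I$.

Assume (a), and put $\delta'=\delta^{1/(N+1)}$ and $\alpha=\theta/(N+1)$. Let $t-s\le hT$ with $h\le1$, and let $\tau$ be the midpoint of $[s,t]$. We have
\begin{align*}
\Gamma_{s,t}-\Gamma_{s,\tau}-\Gamma_{\tau,t}&=\cE_{s,\tau}(v(s))+\cE_{\tau,t}(v(\tau))-\cE_{s,t}(v(s)),\\
|v(\tau)-v(s)-\cE_{s,\tau}(v(s))|&\le|\Gamma_{s,\tau}|+C_0h .
\end{align*}
Lemma \ref{defect} and \eqref{lip} yield
\[
|\Gamma_{s,t}|\le|\Gamma_{s,\tau}|+|\Gamma_{\tau,t}|+C\delta'h^\alpha(|\Gamma_{s,\tau}|+h)+C\delta h^\theta .
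\]
Hence $S(h)=h^{-1}\sup\{|\Gamma_{s,t}|:t-s\le hT\}$ satisfies
\[
S(h)\le(1+Ch^\alpha)S(h/2)+C\delta'(h^\alpha+h^{\theta-1}),\qquad S(0+)=0 .
\]
Iteration gives $S(1)\le C\delta'$, and the claim follows from \eqref{lip}.

Under (b) we use the transformation of Doss \cite{Doss} and Sussmann \cite{Sus}. Let $\phi_a$, $a\in\RR$, be the flow of $g$. By \eqref{euler} for a straight segment,
\[
v(t)=\phi_{x(t)-x(s)}(v(s))+(t-s)b(s)+o(t-s).
\]
Let $t_0=\min I$. By the flow property, $z(t)=\phi_{x(t_0)-x(t)}(v(t))$ has the continuous right derivative $D\phi_{x(t_0)-x(t)}(v(t))b(t)$. Thus $z\in C^1$ and $|\dot z-b|\le C\delta|b|$. Since also $|z-v|\le C\delta$, the claim follows.
\end{proof}

\section{Local exponential stability}\label{s5}

For a number $\lambda\ge0$ we now add the assumption
\begin{itemize}
\item[(A5)] $\lambda_A:=-\max{\rm Re}\,\sigma(A)>\lambda$.
\end{itemize}
We call zero \emph{locally exponentially stable} if for each $\mu<\lambda_A$ there are $\eps_0,C>0$ such that every solution with $|u(0)|\le\eps_0$ satisfies
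\[
|u(t)|\le C|u(0)|e^{-\mu t}
\]
on its whole interval of definition. The critical rate $\lambda_{k,r}(\omega)$ is the infimum of all $\lambda\ge0$ for which (A1)--(A5) imply this property in every dimension $d$, with $\inf\emptyset=\infty$. A finite infimum is attained, because (A5) is a strict inequality.

All our counterexamples have a linear drift, and unbounded solutions that start arbitrarily close to zero. The results are therefore the same if one asks only for Lyapunov stability, or admits only smooth $F$.

\begin{lemma}\label{step}
Assume (A1)--(A4) with $r<\infty$. Given $N\ge r$, $\theta>1$ and $\zeta\in(0,1)$, there is a $\delta\in(0,1]$ with the following property. Let $u$ be a solution on $I=[t_0,t_1]$, where $t_1-t_0\le T\le1$, and let $|u(t_0)|\le\eps$ with $0<\eps\le\delta$. Suppose that
\begin{equation}\label{hyp}
(\eps^{k-1}\|\omega_{s,t}\|_N)^{N+1}+\eps^{kr-1}\|\omega_{s,t}\|_N^{r+1}\le\delta\Big(\frac{t-s}T\Big)^\theta
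\end{equation}
for all $s<t$ in $I$, or that $m=1$ and $\eps^{k-1}|\omega(t)-\omega(s)|\le\delta$ on $I$. Then
\[
|u(t)-e^{A(t-t_0)}u(t_0)|\le\zeta|u(t_0)|,\qquad t\in I .
\]
\end{lemma}

\begin{proof}
The hypotheses persist as $\eps$ decreases to $|u(t_0)|$, so it suffices to prove the bound $\zeta\eps$. Let $L=e^{\|A\|}+1$, and let $\varphi\in C_c^\infty(\RR^d)$ equal $1$ near $\bar B(0,L)$. Let $\Pi$ be the Taylor polynomial of $G$ at zero of degree $r-1$, and put
\[
P(z)=\eps^{-k}\Pi(\eps z)\varphi(z),\qquad R(z)=\eps^{-k}(G-\Pi)(\eps z)\varphi(z).
\]
The polynomial $\Pi$ has no terms of degree below $k$, and $|D^j(G-\Pi)(y)|\le C|y|^{r-j}$ near zero for $j\le r$. So for small $\eps$ we have \eqref{split} with $\eta=\eps^{r-k}$ and with $C_0$ independent of $\eps$.

Up to the first time when $|v|=L$, the path $v=u/\eps$ solves $dv=b\,dt+g(v)\,dx$, where $x=\eps^{k-1}\omega$ and $b=\eps^{-1}F(\eps v)$. By (A1), $b-Av=o(1)$ uniformly as $\eps\to0$. Since $r-k+(k-1)(r+1)=kr-1$, Lemma \ref{apriori} applies and gives
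\[
\Big|v(t)-v(t_0)-\int_{t_0}^tAv\Big|\le C\delta^{1/(N+1)}+o(1).
\]
For small $\delta$, Gronwall's lemma yields $|v(t)-e^{A(t-t_0)}v(t_0)|\le\zeta$. In particular $|v|$ does not reach $L$, so the estimate holds on all of $I$.
\end{proof}

\begin{theorem}\label{main}
Let $\beta\in(0,1]$, let $\omega$ be a driver, and let $2\le k\le r\le\infty$ with $r\ge N_\beta$.
\begin{itemize}
\item[(i)] We always have $\lambda_{k,r}(\omega)\ge\chi/(k-1)$.
\item[(ii)] If $\kappa<\infty$ and $r<\infty$, then
\[
\lambda_{k,r}(\omega)\le\max\Big\{\frac{\chi}{k-1},\ \frac{(r+1)\chi+(\kappa-\chi)/\beta}{kr-1}\Big\}.
\]
\item[(iii)] We have $\lambda_{k,r}(\omega)=\chi/(k-1)$ in each of the following cases: $r=\infty$ and $\kappa<\infty$; $\kappa=\chi$; $m=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lower}.

(ii) Let $\lambda^*$ denote the maximum, and let $\lambda^*<\mu<\lambda_A$. Put $D=(\kappa-\chi)/\beta$. Choose $\chi'>\chi$ and $1<\theta\le(r+1)\beta$ such that
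\[
\chi'<(k-1)\mu,\qquad(r+1)\chi'+\theta D<(kr-1)\mu .
\]
Then choose $N\ge r$ with $(N+1)\chi'+\theta D<(N+1)(k-1)\mu$. Lemma \ref{interp}, with $a=\theta/(N+1)$ and with $a=\theta/(r+1)$, gives on $[n,n+1]$
\begin{equation}\label{growth}
(e^{-(k-1)\mu n}\|\omega_{s,t}\|_N)^{N+1}+e^{-(kr-1)\mu n}\|\omega_{s,t}\|_N^{r+1}\le C(t-s)^\theta .
\end{equation}

There is a norm $|\cdot|_*$ on $\RR^d$ in which $e^A$ has operator norm less than $e^{-\mu}$. Fix $\zeta\in(0,1)$ so small that $|y'-e^Ay|\le\zeta|y|$ implies $|y'|_*\le e^{-\mu}|y|_*$, and take $\delta$ from Lemma \ref{step}. By \eqref{growth} there is an $\eps_1\in(0,\delta]$ such that \eqref{hyp} holds on every $[n,n+1]$ with $T=1$ and $\eps=\eps_1e^{-\mu n}$.

If $u(0)$ is small enough, then $|u(n)|_*\le e^{-\mu n}|u(0)|_*$ implies $|u(n)|\le\eps_1e^{-\mu n}$. Lemma \ref{step} then gives $|u(n+1)|_*\le e^{-\mu}|u(n)|_*$, and also $|u(t)|\le C|u(n)|$ on $[n,n+1]$, as far as $u$ is defined. Induction on $n$ proves (ii).

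(iii) By (i) we may assume $\chi<\infty$. As $r\to\infty$, the second term in (ii) tends to $\chi/k$, which settles the first case. The second case follows from $(r+1)(k-1)\le kr-1$. For $m=1$ we may take $r$ finite. If $\chi/(k-1)<\mu<\lambda_A$, then $|\omega(t)-\omega(s)|\le Ce^{(k-1)\mu n}$ on $[n,n+1]$. The induction above now applies with the second hypothesis of Lemma \ref{step}.
\end{proof}

\begin{corollary}
Let $\omega$ be a driver whose H\"older seminorms $V_n$ grow at most exponentially, at any rate. The following are equivalent:
\begin{itemize}
\item[(a)] Zero is locally exponentially stable for every equation with smooth $G$ that satisfies (A1), (A3), $DG(0)=0$ and ${\rm Re}\,\sigma(A)<0$.
\item[(b)] $\log^+|\omega^w_{0,t}|=o(t)$ for every word $w$.
\end{itemize}
For $m=1$ no assumption on $V_n$ is needed, $G\in C^{\max\{2,N_\beta\}}$ suffices, and (b) reduces to $\log^+|\omega(t)|=o(t)$.
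\end{corollary}

\begin{remark}
The exponent $\beta$ may be lowered, as long as $r\ge N_\beta$, without changing $\chi$ or the solutions. For example, let $\omega(t)=(\cos e^t,\sin e^t)$ and take $\beta=1/2$. Then $\|\omega_{s,t}\|_2\le C(e^t-e^s)^{1/2}$ and $\omega^{12}_{0,t}=e^t/2+O(1)$. Hence $\chi=\kappa=1/2$, and this bounded driver has critical rate $1/(2k-2)$. Its first component alone is not tempered either, but has critical rate zero.
\end{remark}

\begin{remark}
Let $B^H$ be a fractional Brownian motion with $H>1/4$, with its canonical lift, and let $\beta<H$. Its H\"older seminorms have all moments, see Chapter 15 of \cite{FV}. By the Borel--Cantelli lemma $\kappa=0$, so $\lambda_{2,r}=0$ almost surely for $r\ge\max\{2,\lfloor1/H\rfloor\}$.

For $\omega(t)=B^H(e^t)$, self--similarity and the Borel--Cantelli lemma give $\chi=\kappa=H$. After a change of time, $H/(k-1)$ is therefore the exact critical rate for the polynomial stability of $du=t^{-1}F(u)\,dt+G(u)\,dB^H$, $t\ge1$.
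\end{remark}

\section{Optimality of the bounds}\label{s6}

We use loops in $\RR^2$ that iterated integrals of low order cannot detect. Let $e$ and $\gamma_0$ be unit steps in the first and second coordinate direction, respectively. Define by concatenation and reversal
\[
\gamma_{J+1}=e\,\gamma_J\,e^{-1}\gamma_J^{-1}.
\]
For $J\ge1$ the path $\gamma_J$ is closed and has $3\cdot2^J-2$ steps, and its first coordinate stays in $[0,J]$.

The iterated integrals of $\gamma_J$ with $1\le|w|\le J$ vanish. Indeed, concatenation corresponds to multiplication in the tensor algebra. If $Y-1$ has only terms of degree above $J$ and $X$ has constant term $1$, then $XYX^{-1}Y^{-1}-1$ has only terms of degree above $J+1$. With $\Delta_af(y)=f(y+a)-f(y)$, induction also gives
\begin{equation}\label{diff}
\int_{a\gamma_J}f(y^1)\,dy^2=a\,\Delta_a^Jf(0).
\end{equation}

Fix $\chi_0\ge0$, integers $M_n\ge1$, and even integers $J_n\ge N_\beta$ with $J_n\to\infty$ and $J_n=O(\log n)$. Put $L_n=3\cdot2^{J_n}-2$ and $a_n=e^{\chi_0n}/L_n$. Note that $J_n^{J_n}\le L_n^{J_n}=e^{o(n)}$. On $[n,n+1]$ let $\omega$ run $M_n$ times through $a_n\gamma_{J_n}$ at constant speed. One such loop has length $e^{\chi_0n}$.

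By Chen's relation, complete loops with $J_n\ge N$ can be deleted when computing $\|\omega_{s,t}\|_N$. Hence
\[
\|\omega_{0,t}\|_N\le C(N)+e^{\chi_0t},
\]
and $\|\omega_{s,t}\|_{N_\beta}\le e^{\chi_0n}\min\{2,M_n(t-s)\}$ on $[n,n+1]$. For lower bounds we look at the first step of a loop. This gives
\begin{equation}\label{exps}
\chi=\chi_0,\qquad a_nM_n^\beta\le V_n\le2e^{\chi_0n}M_n^\beta .
\end{equation}

If $\Theta(t,y)$ and $\partial_t\Theta(t,y)$ are continuous, then
\begin{equation}\label{pump}
\Big|\int_n^{n+1}\Theta(t,\omega^1(t))\,d\omega^2(t)-a_nM_n\int_n^{n+1}\Delta_{a_n}^{J_n}\Theta(t,\cdot)(0)\,dt\Big|\le a_nL_n\sup|\partial_t\Theta|,
\end{equation}
where the supremum is over $[n,n+1]\times[0,J_na_n]$. To see this, freeze the first argument of $\Theta$ at any time within one loop. The error is at most $a_nL_n\sup|\partial_t\Theta|/M_n$. Now apply \eqref{diff}, average over the frozen time, and sum over the loops.

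\begin{theorem}\label{opt}
Let $\beta\in(0,1]$.
\begin{itemize}
\item[(i)] For all $0\le\chi_0\le\kappa_0<\infty$ there is a piecewise linear driver in $\RR^2$ with $\chi=\chi_0$ and $\kappa=\kappa_0$ for which Theorem \ref{main}(ii) is an equality for all admissible $k,r$. Its first component has the same $\chi$ and $\kappa$, and has critical rate $\chi/(k-1)$.
\item[(ii)] If $n^{-1}\log b_n\to\infty$, there is a piecewise linear driver in $\RR^2$ such that every $\omega^w_{0,t}$ is bounded in $t$, $V_n\le b_n$ for large $n$, and $\lambda_{k,\infty}(\omega)=\infty$ for all $k\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $M_n=\lceil e^{(\kappa_0-\chi_0)n/\beta}\rceil$. Then $\kappa=\kappa_0$ by \eqref{exps}. The same bounds hold for $\omega^1$, since each loop begins with the step $e$. Theorem \ref{main}(iii) therefore gives the last assertion, and also covers the case $\kappa_0=\chi_0$.

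Let $\kappa_0>\chi_0$, and let $\lambda>0$ be smaller than the second term in Theorem \ref{main}(ii). In view of Theorem \ref{main}(i), it suffices to find an unstable equation with $\lambda_A=\lambda$. Choose $p\in(r,r+1)$ such that
\[
c:=(p+1)\chi_0+(\kappa_0-\chi_0)/\beta-(kp-1)\lambda>0,
\]
and put
\[
I(t)=\int_0^te^{-(kp-1)\lambda s}\omega^1(s)^p\,d\omega^2(s).
\]
For $f(y)=y^p$ and $J>p$, the derivative $f^{(J)}$ has constant sign and decreasing modulus on $(0,\infty)$. So
\[
|\Delta_1^Jf(0)|=\int_{[0,1]^J}|f^{(J)}(y_1+\dots+y_J)|\,dy\ge|p(p-1)\cdots(p-J+1)|\,J^{p-J}.
\]
The right side is at least a positive constant times $J^{-J}$. In \eqref{pump} for $I(n+1)-I(n)$, the main term therefore has modulus at least $e^{cn+o(n)}$, while the error is at most $e^{cn+o(n)}/M_n$. Thus $I$ is unbounded.

Fix the sign so that $\pm I$ is unbounded above. The Bernoulli equation
\[
dx=-\lambda x\,dt\pm x^{kp}(\omega^1)^p\,d\omega^2,\qquad x(0)=\eps>0,
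\]
has the solution
\begin{equation}\label{bern}
x(t)=e^{-\lambda t}\big(\eps^{1-kp}\mp(kp-1)I(t)\big)^{-1/(kp-1)},
\end{equation}
which explodes in finite time for every $\eps>0$.

It remains to embed $x$ in an equation of the form \eqref{eq}. Put $\xi=x^{k-1}\omega^1\ge0$ and $u_j=x\xi^j$ for $0\le j\le4$. Then $u(0)=(\eps,0,0,0,0)$ and, with $c_j=1+(k-1)j$,
\begin{equation}\label{embed}
du_j=-\lambda c_ju_j\,dt+j\,u_0^{k-1}u_{j-1}\,d\omega^1\pm c_j\,x^p\xi^{p+j}\,d\omega^2 .
\end{equation}
Let $\varphi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $y>0$ put
\[
f_j(y)=y^{p+j}\varphi(y),\qquad\tilde f_j(y)=y^{3p-j}(1-\varphi(1/y)),
\]
and extend both by zero. These are compactly supported $C^r$ functions, because $3p-4>p>r$. Define
\[
\Psi_j(u)=u_0^pf_j(u_1/u_0)+u_4^p\tilde f_j(u_3/u_4),
\]
where the first term is read as zero for $u_0\le0$ and the second for $u_4\le0$. Each term is a function of two variables that is $C^r$ away from their origin and positively homogeneous of degree $p>r$. Hence $\Psi_j\in C^r(\RR^5)$, and its derivatives up to order $r$ vanish at zero.

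Along our path $\Psi_j(u)=x^p\xi^{p+j}$. With this substitution, \eqref{embed} satisfies (A1)--(A4) and has $\lambda_A=\lambda$. It has exploding solutions that start arbitrarily close to zero.

(ii) Take $\chi_0=0$ and $M_n=\max\{1,\lfloor b_n/2\rfloor\}$. Let $J_n$ tend to infinity so slowly that also $nJ_n=o(\log M_n)$. The bounds on $\omega^w_{0,t}$ and $V_n$ were shown above. For $\lambda>0$ and $\psi(y)=y^ke^y$ consider
\begin{gather*}
du_0=-\lambda u_0\,dt,\qquad du_1=-k\lambda u_1\,dt+u_0^k\,d\omega^1,\\
du_2=-\lambda u_2\,dt+\psi(u_1)\,d\omega^2,
\end{gather*}
starting at $(\eps,0,0)$. Then $u_1=h(t)\omega^1$ with $h(t)=\eps^ke^{-k\lambda t}$. So $u_2(n+1)-e^{-\lambda}u_2(n)$ is the first integral in \eqref{pump} for $\Theta(t,y)=e^{-\lambda(n+1-t)}\psi(h(t)y)$.

The error in \eqref{pump} is bounded in $n$. Since $\psi^{(J)}\ge1$ on $[0,\infty)$ for $J\ge k$, the main term is, for large $n$, at least
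\[
e^{-\lambda}a_nM_n\big(a_nh(n+1)\big)^{J_n}=M_ne^{-O(nJ_n)}\longrightarrow\infty .
\]
Hence $u_2$ is unbounded for all $\eps>0$ and all $\lambda>0$.
\end{proof}

\section{Noise with a linear part}\label{s7}

We now allow $B_i=DG_i(0)\ne0$. We first ask when $A$ alone still decides stability, and then when the full linearization does.

Let $\Phi_{s,t}$ be the solution operator of $dy=Ay\,dt+\sum_iB_iy\,d\omega^i$. We recall two facts from Section 10.7 of \cite{FV}, applied to the driver $(t,\omega(t))$. First, $\Phi$ exists globally and is a limit of solution operators for Lipschitz drivers, so the product rule holds. Second, with $B_{iw}=B_wB_i$ and $\theta_0=(N_\beta+1)\beta>1$,
\begin{equation}\label{lin}
\Big\|\Phi_{s,t}-{\rm id}-(t-s)A-\sum_{1\le|w|\le N_\beta}B_w\omega^w_{s,t}\Big\|\le C(t-s)^{\theta_0}
\end{equation}
on $[n,n+1]$, where $C$ depends on the driver only through an upper bound for $V_n$.

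For $K\ge1$ we divide $[n,n+1]$ into intervals of length $T_n=1/\lceil K(1+V_n^{1/\beta})\rceil$, which we call \emph{short}. By (P3),
\begin{equation}\label{short}
\|\omega_{s,t}\|_N\le C_NK^{-\beta}((t-s)/T_n)^\beta\qquad\text{on }[n,n+1].
\end{equation}
Finally, let $W_n=\sup_{n\le s<t\le n+1}\|\omega_{s,t}\|_{N_\beta}$, so that $W_n\le V_n$.

\begin{theorem}\label{cesaro}
Let $r\ge N_\beta$, and suppose that $n^{-1}\sum_{j<n}V_j^q$ is bounded for some $q>1/\beta$. If $n^{-1}\sum_{j<n}W_j\to0$, then $\lambda_{1,r}(\omega)=0$. Otherwise $\lambda_{1,r}(\omega)=\infty$, and the unstable equations can be chosen linear.
\end{theorem}

\begin{proof}
Suppose that the means of $W_n$ tend to zero, and let $0<\mu<\mu'<\lambda_A$. Choose $|\cdot|_*$ and $\zeta$ for the rate $\mu'$ as in the proof of Theorem \ref{main}. Take $\delta$ from Lemma \ref{step} with $k=1$, $r=N=N_\beta$ and $1<\theta<\theta_0$.

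Call $n$ good if $2W_n^{N+1-\theta/\beta}V_n^{\theta/\beta}\le\delta$, and bad otherwise. For good $n$, condition \eqref{hyp} holds on $[n,n+1]$ with $T=1$. For every $n$ it holds on short intervals with $T=T_n$, by \eqref{short}, provided $K$ is large. Therefore, as long as $|u|\le\delta$,
\[
|u(t)|\le C|u(0)|\exp\Big(-\mu't+C\sum_{n\le t,\ n\text{ bad}}(1+V_n^{1/\beta})\Big).
\]
The set $\{W_n>c\}$ has density zero for each $c>0$, and $\{V_n>V\}$ has upper density $O(V^{-q})$. So the bad indices have density zero, and the sum is $o(t)$ by H\"older's inequality. Thus $|u(t)|\le C|u(0)|e^{-\mu t}$, and for small $u(0)$ the level $\delta$ is never reached.

Now suppose that the means of $W_n$ do not tend to zero. Since $q>1$, there are $c,V>0$ such that $\mathcal S=\{n:W_n\ge c,\ V_n\le V\}$ has positive upper density. We use a damped version of the hyperbolic development of \cite{HL}.

Take an orthonormal basis $(e_w)$ indexed by the words with $0\le|w|\le N_\beta$, and write $y=(y_\emptyset,\tilde y)$. Let $E_ie_w=e_{wi}$, read as zero if $|w|=N_\beta$. Put
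\[
\Sigma={\rm diag}(1,-1,\dots,-1),\qquad B_i=E_i-\Sigma E_i^{\top}\Sigma,\qquad A={\rm diag}(0,-1,\dots,-1).
\]
Then $B_i^\top\Sigma+\Sigma B_i=0$. So for $y(t)=\Phi_{0,t}e_\emptyset$, the function $Q=y_\emptyset^2-|\tilde y|^2$ satisfies $\dot Q=2|\tilde y|^2$. In particular $Q\ge1$ and $y_\emptyset>0$.

We claim that $\limsup n^{-1}\log Q(n)>0$. If not, there are $n_j\in\mathcal S$ with $Q(n_j+1)/Q(n_j)\to1$. By the formula for $\dot Q$, the paths $y_j(t)=Q(n_j)^{-1/2}y(n_j+t)$ then converge to $e_\emptyset$ in $L^2(0,1)$. By \eqref{lin}, $|y_j(t)-y_j(s)|\le C(t-s)^\beta|y_j(s)|$ uniformly in $j$. Hence $|y_j|$ varies by a bounded factor on $[0,1]$, the $y_j$ are equicontinuous, and the convergence is uniform.

By Chen's relation and the Arzel\`a--Ascoli theorem, we may also assume that $\omega^w_{n_j+s,n_j+t}\to\bar\omega^w_{s,t}$ uniformly for $|w|\le N_\beta$. Since $Ae_\emptyset=0$, passing to the limit in \eqref{lin} gives
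\[
\sum_{1\le|w|\le N_\beta}B_we_\emptyset\,\bar\omega^w_{s,t}=O((t-s)^{\theta_0}).
\]
The vector $B_we_\emptyset-e_w$ is a combination of basis vectors indexed by shorter words. So the $B_we_\emptyset$ are linearly independent, and each $\bar\omega^w_{s,t}$ is $O((t-s)^{\theta_0})$. By Chen's relation and induction on $|w|\ge1$, each $\bar\omega^w$ is additive and hence zero. This contradicts $W_{n_j}\ge c$ and proves the claim.

Since $|y|^2\ge Q$, we obtain $\gamma:=\limsup t^{-1}\log|y(t)|>0$. For any $\lambda>0$, the path $u(t)=\eps e^{-\lambda t}y(t)^{\otimes l}$ solves a linear equation whose drift has eigenvalues at most $-\lambda$. It is unbounded if $l\gamma>\lambda$.
\end{proof}

The next result uses the classical Lyapunov--Perron summation for a nonuniform contraction, see \cite{BV}. The point is the sharp dependence on the driver.

\begin{theorem}\label{first}
Let $k\ge2$, $r\ge\max\{k,N_\beta\}$ and $\lambda,\nu>0$. Assume (A1)--(A3), that $\hat G(u)=G(u)-DG(0)u$ satisfies (A4), and that $\hat F(u)=F(u)-Au=O(|u|^{1+\nu})$. Suppose that
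\[
\|\Phi_{s,t}\|\le C_1e^{-\lambda(t-s)+\gamma s}\quad(0\le s\le t),\qquad0\le\gamma<\nu\lambda,\qquad\gamma+\kappa/\beta<(k-1)\lambda .
\]
Then $|u(t)|\le2C_1|u(0)|e^{-\lambda t}$ for all solutions with $|u(0)|$ small enough.

Conversely, for every finite $\kappa_0>\beta(k-1)\lambda$ there are a driver with $\kappa=\kappa_0$ and an unstable equation that satisfy all the other hypotheses with $\gamma=0$.
\end{theorem}

\begin{proof}
We may take $r$ finite. Consider a short interval in $[n,n+1]$ with left endpoint $t_0$, and let $|u(t_0)|\le\eps$ with $\eps>0$ small. Put
\[
\rho=\eps^{k-1}+KT_n\eps^\nu\le2,\qquad y=\Phi_{t_0,\cdot}u(t_0)/\eps,\qquad z=(u/\eps-y)/\rho .
\]
Definition \eqref{sol} is invariant under linear changes of coordinates. So $(y,z)$ solves the linear equation for $y$ coupled with
\[
dz=\Big(Az+\frac{\hat F(\eps(y+\rho z))}{\eps\rho}\Big)dt+\sum_i\Big(B_iz+\frac{\hat G_i(\eps(y+\rho z))}{\eps\rho}\Big)d\omega^i .
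\]
On the ball $|(y,z)|\le3$, the noise coefficient is bounded in $C^r$, and $T_n$ times the drift is at most $C/K$. These bounds are uniform in $\eps$, $n$ and $K$.

After a cut--off we apply Lemma \ref{apriori}(a) with $N=r$, $\eta=1$ and $\theta=(r+1)\beta$, using \eqref{short}. Until it leaves the ball of radius $2$, the pair $(y,z)$ moves by at most $CK^{-\beta}$. Fix $K$ so that this is less than $1$. Then $|z|\le1$ on the whole short interval. Letting $\eps\downarrow|u(t_0)|$, we get there
\begin{equation}\label{err}
|u(t)-\Phi_{t_0,t}u(t_0)|\le|u(t_0)|^k+KT_n|u(t_0)|^{1+\nu}.
\end{equation}

Put $D=2C_1|u(0)|$, and suppose that $|u(s)|\le De^{-\lambda s}$ at all division points $s<t$. Write $u(t)-\Phi_{0,t}u(0)$ as a telescoping sum over the short intervals. By \eqref{err},
\[
e^{\lambda t}|u(t)|\le\frac D2+C\sum_{n\ge0}e^{\gamma n}\Big(T_n^{-1}D^ke^{-(k-1)\lambda n}+KD^{1+\nu}e^{-\nu\lambda n}\Big).
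\]
The series converges by hypothesis, so the right side is at most $D$ if $D$ is small. Induction over the division points proves the first assertion.

For the converse take the driver of Theorem \ref{opt}(i) with $\chi_0=0$, and consider in $\mathbb C=\RR^2$
\[
du=-\lambda u\,dt+iu\,d\omega^1\pm{\rm Re}(u^{k-1})\,u\,d\omega^2,\qquad u(0)=\eps>0 .
\]
Here $\|\Phi_{s,t}\|=e^{-\lambda(t-s)}$. Moreover $u=xe^{i\omega^1}$, where
\[
dx=-\lambda x\,dt\pm x^kf(\omega^1)\,d\omega^2,\qquad f(y)=\cos((k-1)y).
\]
Put $\alpha_n=(k-1)a_n/2$. Since $J_n$ is even and $J_n\alpha_n\to0$,
\[
|\Delta_{a_n}^{J_n}f(0)|=(2\sin\alpha_n)^{J_n}|\cos(J_n\alpha_n)|=e^{o(n)}.
\]
By \eqref{pump} and $\kappa_0/\beta>(k-1)\lambda$, the integral $\int_0^te^{-(k-1)\lambda s}f(\omega^1)\,d\omega^2$ is unbounded. As in \eqref{bern}, for one choice of the sign $x$ explodes for every $\eps>0$.
\end{proof}

\begin{remark}
For fractional Brownian motion the ergodic theorem puts us in the second case of Theorem \ref{cesaro}, so $DG(0)=0$ cannot simply be omitted from Theorem \ref{main}. If the top Lyapunov exponent of $\Phi$ is less than $-\lambda$, then the bound on $\Phi$ in Theorem \ref{first} holds almost surely for every $\gamma>0$, see Chapter 4 of \cite{Arn}. In this special case Theorem \ref{first} reduces to the criterion of \cite{GVR} for the trivial solution.
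\end{remark}

\end{document}
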